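\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\emp}{\emptyset}
\newcommand{\sub}{\subseteq}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\CO}{\operatorname{CO}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\zfc}{\ensuremath{\mathsf{ZFC}}}

\begin{document}

\title[Sums of ultrafilters are non-normality points]{Every sum of two free ultrafilters is a non-normality point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A point $p$ of $\N^*$ is a \emph{non-normality point} if $\N^*\setminus\{p\}$ is not normal. Brian and Hindman proved in \zfc\ that the members of the smallest ideals of $(\beta\N,+)$ and $(\beta\N,\cdot)$ have this property.

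We prove in \zfc\ that every sum and every product of two free ultrafilters has it, and hence so does every free idempotent. More generally, every accumulation point of a countable set of pairwise isomorphic free ultrafilters is a non-normality point.

The proof rests on a dynamical theorem: if a countable group acts on $\N$, then $\beta\N$ contains no infinite strictly increasing sequence of orbit closures. This extends Zelenyuk's theorem on the principal left ideals of $\beta\Z$ to all countable groups.
\end{abstract}

\maketitle

\section{Introduction}

We write $\N=\{1,2,\dots\}$ and $\omega=\{0,1,\dots\}$. The points of $\beta\N$ are the ultrafilters on $\N$, and $\N^*$ is the subspace of free ultrafilters. Every permutation of $\N$ extends to a homeomorphism of $\beta\N$, and two ultrafilters are \emph{isomorphic} if one of these homeomorphisms takes the first to the second. When a group $G$ acts on $\N$, the \emph{orbit closure} of $q\in\beta\N$ is $\cl{Gq}$.

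If $S$ is a countably infinite semigroup and $r,q\in\beta S$, then $r\cdot q$ is the limit along $r$ of the ultrafilters $x\cdot q$, for $x\in S$. Thus $\beta S\cdot q=\cl{S\cdot q}$. In particular, the principal left ideals of $\beta G$, for a group $G$, are the orbit closures for the action of $G$ on itself by left translation. Our general reference is \cite{HS}. Besides the absence of nontrivial convergent sequences in $\beta\N$, we need two facts from there.
\begin{itemize}
\item If $A,B\sub\beta\N$ are countable and $\cl A\cap B=A\cap\cl B=\emp$, then $\cl A\cap\cl B=\emp$ \cite[Theorem 3.40]{HS}.
\item If the continuous extension of $f:\N\to\N$ fixes $q\in\beta\N$, then $\{k:f(k)=k\}\in q$ \cite[Theorem 3.35]{HS}.
\end{itemize}

A point $p\in\N^*$ is a \emph{non-normality point} if $\N^*\setminus\{p\}$ is not normal. Such a point is also a \emph{butterfly point}: there are $A,B\sub\N^*\setminus\{p\}$ with $\cl A\cap\cl B=\{p\}$. It is an old problem to determine which points have these properties; see \cite{HvM}. Be\v slagi\'c and van Douwen \cite{BvD} showed that all points do if the reaping number equals $\mathfrak c$. Without additional axioms, non-normality has been proved for several classes of points, among them
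\begin{itemize}
\item accumulation points of countable discrete subsets of $\N^*$ (B\l aszczyk and Szyma\'nski \cite{BS});
\item strong $R$-points (Gryzlov \cite{Gr});
\item non-isolated points of closed subspaces of $\N^*$ of countable $\pi$-weight (Szyma\'nski \cite[Corollary 3.5]{Sz}; see also \cite{Lo3});
\item accumulation points of countable sets of points of character $\omega_1$ (Logunov \cite{Lo2});
\item the members of the smallest ideals $K(\beta\N,+)$ and $K(\beta\N,\cdot)$ (Brian and Hindman \cite{BH}).
\end{itemize}

Our starting point is the last of these results. Every $p\in K(\beta\N,+)$ is a sum of two free ultrafilters, and it is natural to ask whether being a sum is already enough. The sum $r+q$ is an accumulation point of the orbit $\Z+q$. If that orbit is discrete then \cite{BS} applies, and if $q$ is minimal then \cite{BH} applies. Neither condition holds when $q$ is a nonminimal idempotent, for example.

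We show that no condition is needed. Theorem~\ref{thm:main} states, in \zfc, that \emph{every accumulation point of a countable set of pairwise isomorphic free ultrafilters is a non-normality point of $\N^*$}. Consequently, if $S$ is any countably infinite cancellative semigroup, then $S^*\setminus\{p\}$ is not normal for every $p\in S^*\cdot S^*$. This covers all of $\N^*+\N^*$, all of $\N^*\cdot\N^*$, and all free idempotents for either operation. We do not decide the problem for arbitrary points of $\N^*$.

The argument in \cite{BH} depends on the structure of the smallest ideal, and ours is different. It has three steps.
\begin{itemize}
\item For any action of a countable group on $\N$, strictly increasing sequences of orbit closures in $\beta\N$ are finite (Theorem~\ref{thm:chain}).
\item It follows that if $X$ is an orbit closure with no isolated points, then any family of fewer than $\pi(X)$ clopen subsets of $X$ is split by a single clopen set (Theorem~\ref{thm:split}). Here $\pi(X)$ is the $\pi$-weight of $X$.
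\item This splitting property implies that $X\setminus\{p\}$ is not normal for every $p\in X$ (Theorem~\ref{thm:general}).
\end{itemize}

For $\Z$ acting on itself, the first step is Zelenyuk's solution \cite{Ze} of a longstanding problem about $\beta\Z$. We have not found the statement for arbitrary countable groups in the literature, and our proof does not use the special case. In the language of Boolean algebras, the second step says that the clopen algebra of $X$ has weak density equal to its density. These invariants were studied by Balcar and Simon \cite{BaS} and by Bozeman \cite{Bo}, who proved them equal for homogeneous complete algebras under $\mathsf{GCH}$. The third step adapts two known ideas. The use of sets that are independent along a decreasing sequence of closed sets goes back to \cite{BvD}. The device of comparing partitions modulo $p$ comes from the work of Logunov \cite{Lo1} and Terasawa \cite{Te} on metrizable spaces.

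\section{Increasing chains of orbit closures}

In this section $G$ is a countable group acting on $\N$. Enumerate $G$ as $g_1,g_2,\dots$, and let $\|g\|$ be the least value of $i_1+\dots+i_m$ over all representations $g=g_{i_1}^{\pm1}\cdots g_{i_m}^{\pm1}$, the empty product being allowed. Then $\|g^{-1}\|=\|g\|$ and $\|gg'\|\le\|g\|+\|g'\|$, and for each $m$ only finitely many $g$ satisfy $\|g\|\le m$.

Call $f:\N\to\omega$ \emph{Lipschitz} if $|f(gk)-f(k)|\le\|g\|$ for all $g\in G$ and $k\in\N$. An example is
$$\ell(k)=\min\{\|g\|+gk:g\in G\}.$$
The function $\ell$ is finite-to-one, because $\ell(k)\le m$ implies that $k=g^{-1}j$ for some $g$ and $j$ with $\|g\|\le m$ and $j\le m$.

Given $y\in\beta\N$, a statement holds for \emph{$y$-almost all} $k$ if it holds on a member of $y$. A function is \emph{bounded at $y$} if it is bounded on a member of $y$, and \emph{unbounded at $y$} otherwise. Thus $\ell$ is unbounded at every point of $\N^*$.

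\begin{lemma}\label{lem:functions}
Suppose that $\cl{Gy_0}\subsetneq\cl{Gy_1}\subsetneq\cdots$. Then every $y_n$ is free, and there are Lipschitz functions $1\le h_0\le h_1\le\cdots$ such that, for each $n$, the function $h_n$ is unbounded at $y_n$ and bounded at $y_{n+1}$.
\end{lemma}

\begin{proof}
If $y_n$ were principal, it would be an isolated point of $\cl{Gy_{n+1}}$. It would then belong to $Gy_{n+1}$, and the two orbit closures would be equal. So $y_n$ is free.

Since $y_{n+1}\notin\cl{Gy_n}$, there is $W_n\in y_{n+1}$ that belongs to no member of $Gy_n$. Put
$$d_n(k)=\min\big(\{\ell(k)\}\cup\{\|g\|:gk\in W_n\}\big).$$
This function is Lipschitz. For each $g$ we have $\{k:gk\in W_n\}\notin y_n$. As $\ell$ is unbounded at $y_n$ and only finitely many $g$ have any given length, $d_n$ is unbounded at $y_n$.

If $m>n$, then $y_{n+1}\in\cl{Gy_m}$, so $W_n\in gy_m$ for some $g$. Then $d_n(k)\le\|g\|$ for $y_m$-almost all $k$. Hence the functions $h_n=1+\max\{d_0,\dots,d_n\}$ are as required.
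\end{proof}

Given any Lipschitz functions $1\le h_0\le h_1\le\cdots$, we attach a finite set $T(k)$ to each $k\in\N$. Let $b_n(k)=8^nh_n(k)$, so that
$$b_{n+1}(k)\ge8b_n(k)\quad\text{and}\quad b_n(k)>n.$$
For $t\in\omega$, let $\sigma_k(t)$ be the largest $n$ with $b_n(k)\le t$, or $0$ if there is no such $n$. Then $\sigma_k(t)<t$ whenever $t\ge1$. Define
$$t_0(k)=\ell(k),\qquad t_{j+1}(k)=\sigma_k\big(t_j(k)\big),\qquad T(k)=\{t_j(k):j\in\omega\}.$$
The sequence $\langle t_j(k)\rangle_{j\in\omega}$ decreases strictly until it reaches $0$, and then stays there.

The next lemma says that the terms of this sequence are far apart, and that translating $k$ hardly changes them as long as the preceding term is large.

\begin{lemma}\label{lem:descent}
With this notation, the following hold.
\begin{enumerate}
\item If $t,t'\in T(k)$ and $t>t'\ge n\ge1$, then $t\ge h_n(k)$.
\item Let $g\in G$ and $N\in\omega$, and put $c=\|g\|+1$ and $C=2c\cdot8^N$. If $h_N(k)\ge2c$, $j\ge1$, and $t_{j-1}(k)\ge2C$, then $|t_j(gk)-t_j(k)|\le1$.
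\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $m=\sigma_k(t)$. This is the next element of $T(k)$ below $t$, so $m\ge t'\ge n\ge1$. Therefore $t\ge b_m(k)\ge h_n(k)$.

For (2), put $k'=gk$. Both $h_N(k)$ and $h_N(k')$ are at least $c$. We first show that, for every $n$,
\begin{equation}\tag{$*$}
b_n(k')\le\max\{2b_n(k),C\}\quad\text{and}\quad b_n(k)\le\max\{2b_n(k'),C\}.
\end{equation}
We have $h_n(k')\le h_n(k)+c$. If $h_n(k)\ge c$, this gives $b_n(k')\le2b_n(k)$. If $h_n(k)<c$, then $n<N$ and $b_n(k')\le8^N\cdot2c=C$. The second inequality is proved symmetrically.

Next, suppose that $t,t'\ge C$ and $t/2\le t'\le2t$. We show that
\begin{equation}\tag{$**$}
|\sigma_{k'}(t')-\sigma_k(t)|\le1.
\end{equation}
Let $n=\sigma_{k'}(t')$. If $n\ge1$, then $b_n(k')\le t'$, so $b_{n-1}(k')\le t'/8\le t/4$. By $(*)$, we get $b_{n-1}(k)\le\max\{t/2,C\}\le t$. Thus $\sigma_k(t)\ge n-1$, which is also true when $n=0$. Exchanging the roles of $(k,t)$ and $(k',t')$ gives $(**)$.

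Since $\ell$ is Lipschitz, $|t_0(k')-t_0(k)|\le c$. Suppose that $i<j$ and $|t_i(k')-t_i(k)|\le c$. We have $t_i(k)\ge t_{j-1}(k)\ge2C$ and $c\le C$, so $(**)$ applies to $t=t_i(k)$ and $t'=t_i(k')$. It gives $|t_{i+1}(k')-t_{i+1}(k)|\le1\le c$. The conclusion follows by induction.
\end{proof}

\begin{theorem}\label{thm:chain}
If a countable group acts on $\N$, then there is no infinite strictly increasing sequence of orbit closures in $\beta\N$.
\end{theorem}

\begin{proof}
Suppose that $\cl{Gy_0}\subsetneq\cl{Gy_1}\subsetneq\cdots$. Take functions $h_n$ from Lemma~\ref{lem:functions}, and use them to define the sets $T(k)$.

\begin{claim}
For each $N\ge1$ there is an integer $s_N\ge N-1$ with the following property. For every $M$, and for $y_N$-almost all $k$, there is $j\ge1$ such that $t_j(k)=s_N$ and $t_{j-1}(k)\ge M$.
\end{claim}

\begin{proof}[Proof of claim]
For $y_N$-almost all $k$ we have $\ell(k)\ge N$. For these $k$, let $a(k)$ be the least element of $T(k)$ that is at least $N$.

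Suppose first that $a$ is bounded at $y_N$. Then $a$ has a constant value $s_N\ge N$ on a member of $y_N$. For almost all $k$ we have $\ell(k)>s_N$, so $s_N=t_j(k)$ for some $j\ge1$. Lemma~\ref{lem:descent}(1) gives $t_{j-1}(k)\ge h_N(k)$, and $h_N$ is unbounded at $y_N$.

Now suppose that $a$ is unbounded at $y_N$. Since $b_{N-1}$ is bounded at $y_N$, almost all $k$ satisfy $b_{N-1}(k)\le a(k)$, and hence $\sigma_k(a(k))\ge N-1$. But $\sigma_k(a(k))$ is an element of $T(k)$ smaller than $a(k)$, so it is less than $N$. Thus it equals $N-1$, and we may take $s_N=N-1$.
\end{proof}

Let
$$E_N=\{k\in\N:T(k)\cap[s_N-1,s_N+1]\ne\emp\}.$$
Fix $g\in G$. Because $h_N$ is unbounded at $y_N$, the claim and Lemma~\ref{lem:descent}(2) show that $gk\in E_N$ for $y_N$-almost all $k$. That is, $E_N\in gy_N$. As $g$ was arbitrary, $E_N$ belongs to every point of $\cl{Gy_N}$. In particular, $E_N\in y_0$ for every $N\ge1$.

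Take $N=s_3+4$. Then $1\le s_3-1$ and $s_3+1<s_N-1$. If $k\in E_3\cap E_N$, it follows that $T(k)$ has elements $t>t'\ge1$ with $t\le s_N+1$. By Lemma~\ref{lem:descent}(1),
$$h_0(k)\le h_1(k)\le s_N+1.$$
Since $E_3\cap E_N\in y_0$, this makes $h_0$ bounded at $y_0$, a contradiction.
\end{proof}

\begin{corollary}
Let $G$ be a countably infinite group. Every strictly increasing sequence of principal left ideals of $\beta G$ is finite. Moreover, $G^*$ is the disjoint union of the maximal members of $\{\beta G\cdot q:q\in G^*\}$.
\end{corollary}

\begin{proof}
The first statement is Theorem~\ref{thm:chain} for the action of $G$ on itself. It implies that every point of $G^*$ lies in a maximal member of the given family. If $\cl{Gq}$ and $\cl{Gq'}$ meet, then by \cite[Theorem 3.40]{HS} one of them meets the orbit defining the other, and so contains the other. Hence distinct maximal members are disjoint.
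\end{proof}

\section{Splitting families of clopen sets}

Let $X$ be a separable closed subspace of $\beta\N$, with a countable dense set $D$. If $U$ and $V$ are disjoint open subsets of $X$, then \cite[Theorem 3.40]{HS}, applied to $U\cap D$ and $V\cap D$, shows that $\cl U\cap\cl V=\emp$. So $X$ is extremally disconnected. We will use two consequences of this: closures of open subsets of $X$ are clopen, and $\cl{U\cap V}=\cl U\cap\cl V$ for all open $U,V\sub X$.

Write $\CO(X)$ for the Boolean algebra of clopen subsets of $X$. For $\A\sub\CO(X)$, let $\A^+=\A\setminus\{\emp\}$. A clopen set $S$ \emph{splits} $\A$ if every member of $\A^+$ meets both $S$ and $X\setminus S$. A subalgebra $\A$ is \emph{decisive} if, for every $S\in\CO(X)$ and $a\in\A^+$, there is $a'\in\A^+$ with $a'\sub a$ such that either $a'\sub S$ or $a'\cap S=\emp$.

For the rest of this section, $G$ is a countable group acting on $\N$, and $X=\cl{Gq}$ for some $q\in\N^*$. A subalgebra of $\CO(X)$ is \emph{invariant} if it is closed under translation by members of $G$.

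\begin{lemma}\label{lem:decisive}
An invariant subalgebra $\A$ of $\CO(X)$ that is split by no clopen set is decisive.
\end{lemma}

\begin{proof}
Call $a\in\A^+$ \emph{resolvable} if some clopen set splits $\{a'\in\A:a'\sub a\}$. We must show that there is no resolvable set. Suppose that $a_0$ is one. Every $a\in\A^+$ meets some translate $ga_0$, since both $a$ and $a_0$ meet the dense orbit $Gq$. The set $a\cap ga_0$ is then resolvable. So every member of $\A^+$ contains a resolvable set.

Choose a maximal disjoint family $\{a_i:i\in I\}$ of resolvable sets, and let $S_i$ witness the resolvability of $a_i$. The set $S=\cl{\bigcup_{i\in I}(S_i\cap a_i)}$ is clopen, and $S\cap a_i=S_i\cap a_i$ for each $i$. By maximality, every $a\in\A^+$ meets some $a_i$, and then $a\cap a_i$ meets both $S$ and its complement. Thus $S$ splits $\A$, contrary to hypothesis.
\end{proof}

For a subalgebra $\A$ of $\CO(X)$, define
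$$Y(\A)=\{x\in X:\text{every neighborhood of $x$ contains a member of }\A^+\}.$$
This set is closed, and $\A\sub\A'$ implies $Y(\A)\sub Y(\A')$.

\begin{lemma}\label{lem:orbit}
If $\A$ is an invariant decisive subalgebra of $\CO(X)$, then $Y(\A)$ meets every member of $\A^+$, and $Y(\A)$ is an orbit closure.
\end{lemma}

\begin{proof}
Suppose that $a\in\A^+$ misses $Y(\A)$. By compactness, $a$ is covered by clopen sets $U_1,\dots,U_m$, none of which contains a member of $\A^+$. Applying decisiveness $m$ times, we find $a'\in\A^+$ that is contained in $a$ and disjoint from every $U_i$. This is impossible, so the first assertion holds.

By that assertion and compactness, there is $y\in Y(\A)$ belonging to every member of $\A$ that contains $q$. Since $Y(\A)$ is closed and invariant, $\cl{Gy}\sub Y(\A)$. Conversely, let $W$ be a neighborhood of a point of $Y(\A)$. Choose $a\in\A^+$ with $a\sub W$, and then $g\in G$ with $gq\in a$. The set $g^{-1}a$ belongs to $\A$ and contains $q$, so it contains $y$. Hence $gy\in W$. This proves that $Y(\A)=\cl{Gy}$.
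\end{proof}

\begin{theorem}\label{thm:split}
Let a countable group act on $\N$, and let $X\sub\N^*$ be an orbit closure with no isolated points. Every family of fewer than $\pi(X)$ clopen subsets of $X$ is split by some clopen set.
\end{theorem}

\begin{proof}
A finite family can be split by dividing each atom of the algebra it generates into two nonempty clopen pieces. So suppose that an infinite family of size $\mu<\pi(X)$ cannot be split. It generates an invariant subalgebra $\A_0$, also of size $\mu$.

Given an invariant subalgebra $\A_n$ of size $\mu$, choose a nonempty clopen set $W_n$ containing no member of $\A_n^+$. This is possible because $\A_n^+$ is not a $\pi$-base. Let $\A_{n+1}$ be the invariant subalgebra generated by $\A_n\cup\{W_n\}$. Its size is again $\mu$.

No $\A_n$ can be split, so by Lemmas \ref{lem:decisive} and \ref{lem:orbit} the sets $Y(\A_n)$ form an increasing sequence of orbit closures. The set $W_n$ misses $Y(\A_n)$ by its choice, and it meets $Y(\A_{n+1})$ by Lemma~\ref{lem:orbit}. The sequence is therefore strictly increasing, contradicting Theorem~\ref{thm:chain}.
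\end{proof}

In particular, every point of such an orbit closure has $\pi$-character exactly $\pi(X)$, since no clopen set can split a local $\pi$-base of clopen sets.

\section{Non-normality points}

For $S\sub X$, write $S^1=S$ and $S^0=X\setminus S$. An indexed family $\langle S_i:i\in I\rangle$ is \emph{independent on} a set $K$ if $K\cap\bigcap_{i\in\Gamma}S_i^{\varepsilon(i)}\ne\emp$ for every finite $\Gamma\sub I$ and every $\varepsilon:\Gamma\to\{0,1\}$. We begin with a criterion for non-normality.

\begin{lemma}\label{lem:criterion}
Let $X$ be a closed subspace of $\beta\N$, let $p\in X$, and let $\lambda$ be an infinite regular cardinal. Suppose that
\begin{itemize}
\item $\langle K_\alpha:\alpha<\lambda\rangle$ is a decreasing sequence of closed subsets of $X$ whose intersection is $\{p\}$, and
\item $\langle C_\alpha:\alpha<\lambda\rangle$ is a sequence in $\CO(X)$ such that, for each $\alpha<\lambda$, the family $\langle C_\beta:\alpha\le\beta<\lambda\rangle$ is independent on $K_\alpha$.
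\end{itemize}
Then $X\setminus\{p\}$ is not normal.
\end{lemma}

\begin{proof}
Each $K_\alpha$ has a point other than $p$. If $\lambda=\omega$, choosing one such point from each $K_n$ would give a nontrivial sequence converging to $p$. So $\lambda$ is uncountable.

Taking complements where necessary, assume that $p\notin C_\alpha$ for all $\alpha$. By compactness, each $C_\alpha$ misses $K_\beta$ for all sufficiently large $\beta$. Choose ordinals $\xi_\alpha<\lambda$, for $\alpha<\lambda$, so that whenever $\beta<\alpha$ we have $\xi_\beta+1<\xi_\alpha$ and $K_{\xi_\alpha}\cap(C_{\xi_\beta}\cup C_{\xi_\beta+1})=\emp$. Put
$$S_\alpha=C_{\xi_\alpha},\qquad M_\alpha=C_{\xi_\alpha+1},\qquad H_\alpha=K_{\xi_\alpha}\cap\bigcap_{\beta\ge\alpha}M_\beta,$$
and let $H=\cl{\bigcup_{\alpha<\lambda}H_\alpha}\setminus\{p\}$.

A point of $H_\alpha$ lies in $M_\beta$ exactly when $\beta\ge\alpha$, and it can lie in $S_\beta$ only when $\beta\ge\alpha$. Since all the sets $M_\beta$ and $S_\beta$ are clopen, it follows that
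\begin{equation}\tag{$\dagger$}
H\cap S_\beta\ \sub\ H\cap M_\beta\ \sub\ H\cap M_{\beta'}\qquad\text{whenever }\beta\le\beta'.
\end{equation}
Each $H\cap M_\beta$ is compact, because $p\notin M_\beta$. These sets cover $H$. Indeed, any $x\in H$ lies outside some $K_{\xi_\gamma}$, and then $x\in\cl{\bigcup_{\alpha<\gamma}H_\alpha}\sub M_\gamma$. Consequently
$$A=H\setminus\bigcup_{\beta<\lambda}S_\beta\qquad\text{and}\qquad B=H\setminus\bigcup_{\beta<\lambda}(M_\beta\setminus S_\beta)$$
are disjoint closed subsets of $X\setminus\{p\}$. Let $U\supseteq A$ and $V\supseteq B$ be open. We show that $U\cap V\ne\emp$.

Fix $0<\delta<\lambda$, and consider a point of $H\cap M_\delta$ that lies in no $M_\gamma$ with $\gamma<\delta$. If it lies in none of the $S_\beta$ with $\beta\ge\delta$, then by $(\dagger)$ it belongs to $A$. If it lies in all of them, then it belongs to $B$. By $(\dagger)$ and the compactness of $H\cap M_\delta$, there are therefore $\gamma(\delta)<\delta$ and a finite set $F_\delta\sub[\delta,\lambda)$ such that, for all $x\in(H\cap M_\delta)\setminus M_{\gamma(\delta)}$,
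$$x\notin\bigcup_{\beta\in F_\delta}S_\beta\ \Longrightarrow\ x\in U\qquad\text{and}\qquad x\in\bigcap_{\beta\in F_\delta}S_\beta\ \Longrightarrow\ x\in V.$$

By the pressing down lemma, $\gamma(\delta)$ has the same value $\gamma$ for unboundedly many $\delta$. Choose two of these, $\delta<\delta'$, with $F_\delta\sub\delta'$. Then $F_\delta$ and $F_{\delta'}$ are disjoint subsets of $[\delta,\lambda)$. Independence on $K_{\xi_\delta}$ and compactness provide a point $x\in H_\delta$ that lies in no $S_\beta$ with $\beta\in F_\delta$ and in every $S_\beta$ with $\beta\in F_{\delta'}$. This point belongs to $H\cap M_\delta\cap M_{\delta'}$ and not to $M_\gamma$. Hence $x\in U\cap V$.
\end{proof}

\begin{theorem}\label{thm:general}
Let $X$ be a separable closed subspace of $\beta\N$ with no isolated points. Suppose that every family of fewer than $\pi(X)$ clopen subsets of $X$ is split by some clopen set. Then $X\setminus\{p\}$ is not normal for any $p\in X$.
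\end{theorem}

\begin{proof}
Fix $p\in X$. Let $\kappa=\pi(X)$, and let $\mathcal P$ be a $\pi$-base of size $\kappa$ consisting of nonempty clopen sets. Call an open set \emph{large} if $p$ is in its closure. Neighborhoods of $p$ and dense open sets are large. If the union of two open sets is large, then one of them is large. Since $X$ is extremally disconnected, the intersection of two large sets is large.

In each of two cases we construct an infinite regular cardinal $\lambda$, filters $\F_\alpha$ in $\CO(X)$, and clopen sets $C_\alpha$, for $\alpha<\lambda$, such that
\begin{enumerate}
\item the filters $\F_\alpha$ increase with $\alpha$, and their union is the set of all clopen neighborhoods of $p$;
\item for each $\alpha$, the family $\langle C_\beta:\beta\ge\alpha\rangle$ is independent on every member of $\F_\alpha$.
\end{enumerate}
By compactness, the sets $K_\alpha=\bigcap\F_\alpha$ will then satisfy the hypotheses of Lemma~\ref{lem:criterion}, and the theorem will follow.

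\medskip
\noindent\emph{Case 1: $\cf\kappa>\omega$.} Let $\lambda=\cf\kappa$, and write $\mathcal P$ as the union of an increasing sequence $\langle\mathcal P_\alpha:\alpha<\lambda\rangle$ of families of size less than $\kappa$. Recursively, let $\A_\alpha$ be the algebra generated by $\mathcal P_\alpha\cup\{C_\beta:\beta<\alpha\}$. Its size is less than $\kappa$, so we may choose a clopen set $C_\alpha$ that splits it. For $W\in\CO(X)$, put
$$O_\alpha(W)=\bigcup\{a\in\A_\alpha:a\sub W\},$$
and let $\F_\alpha$ consist of those $W$ for which $O_\alpha(W)$ is large.

Since $O_\alpha(W\cap W')=O_\alpha(W)\cap O_\alpha(W')$, the $\F_\alpha$ are filters. They increase with $\alpha$, and their members contain $p$. Given a clopen neighborhood $W$ of $p$, choose a maximal disjoint family of members of $\mathcal P$ contained in $W$. This family is countable, so it is contained in some $\A_\alpha$. Its union is dense in $W$, so $W\in\F_\alpha$. This proves (1).

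Every $W\in\F_\alpha$ contains some $a\in\A_\alpha^+$. Let $\alpha\le\beta_1<\dots<\beta_m$ and $\varepsilon_1,\dots,\varepsilon_m\in\{0,1\}$. By induction on $i$, the set $a\cap C_{\beta_1}^{\varepsilon_1}\cap\dots\cap C_{\beta_i}^{\varepsilon_i}$ is a nonempty member of $\A_{\beta_i+1}$. This proves (2).

\medskip
\noindent\emph{Case 2: $\cf\kappa=\omega$.} This includes the possibility that $\kappa=\omega$. Construct subalgebras $\A_0\sub\A_1\sub\cdots$ of $\CO(X)$, each of size less than $\kappa$, whose union contains $\mathcal P$, together with sets $T_s\in\A_{n+1}$ for $s\in\{0,1\}^n$, so that
\begin{equation}\tag{$\ddagger$}
\langle T_s:s\in\{0,1\}^n\rangle\text{ is independent on every member of }\A_n^+.
\end{equation}
To obtain $(\ddagger)$, choose these $2^n$ sets one at a time, each splitting the algebra generated by $\A_n$ and the sets already chosen.

A \emph{clock} is a function $\varphi$ from a dense open subset of $X$ to $\omega$ such that $\varphi^{-1}(n)\in\A_n$ for every $n$. Any disjoint subfamily of $\mathcal P$ with dense union is the family of nonempty fibers of a clock: the family is countable, so we can assign distinct integers $n$ to its members $a$ in such a way that $a\in\A_n$. It follows that for every $W\in\CO(X)$ there is a clock each of whose fibers is contained in $W$ or disjoint from $W$. Since $p$ is not isolated, it also follows that some clock $\varphi_0$ has $p\notin\dom\varphi_0$. For this clock, $\{x\in\dom\varphi_0:\varphi_0(x)\ge N\}$ is large for every $N$.

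Write $\varphi\preceq\psi$ if the open set
$$\{x\in\dom\varphi\cap\dom\psi:\varphi(x)\le\psi(x)\}$$
is large. This is a linear preorder on the clocks. It has no largest element, because $\varphi+1$ is a clock whenever $\varphi$ is. There are at most $\mathfrak c$ clocks, since $|\CO(X)|\le\mathfrak c$. We may therefore extend $\varphi_0$ to an increasing cofinal sequence $\langle\varphi_\alpha:\alpha<\lambda\rangle$, where $\lambda\le\mathfrak c$ is infinite and regular. Choose distinct $r_\alpha\in\{0,1\}^\omega$ for $\alpha<\lambda$, and put
$$C_\alpha=\cl{\bigcup_{n\in\omega}\big(\varphi_\alpha^{-1}(n)\cap T_{r_\alpha\rest n}\big)}.$$
This set is clopen, and it agrees with $T_{r_\alpha\rest n}$ on $\varphi_\alpha^{-1}(n)$. For $W\in\CO(X)$, define the open set
$$O_\alpha(W)=\{x\in\dom\varphi_\alpha:x\in a\sub W\text{ for some }a\in\A_{\varphi_\alpha(x)}\},$$
and let $\F_\alpha$ consist of those $W$ for which $O_\alpha(W)$ is large.

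As before, $\F_\alpha$ is a filter whose members contain $p$. If $x\in O_\alpha(W)$ and $\varphi_\alpha(x)\le\varphi_\beta(x)$, then $x\in O_\beta(W)$. So the filters increase. Given a clopen neighborhood $W$ of $p$, choose a clock $\psi$ each of whose fibers is contained in $W$ or disjoint from $W$, and choose $\alpha$ with $\psi\preceq\varphi_\alpha$. Then $O_\alpha(W)$ contains the large set of all $x\in W$ with $\psi(x)\le\varphi_\alpha(x)$. Thus $W\in\F_\alpha$, and (1) holds.

To prove (2), fix $\alpha<\lambda$, a finite set $\Gamma\sub[\alpha,\lambda)$, and $\varepsilon:\Gamma\to\{0,1\}$. Choose $N$ so that the sequences $r_\beta\rest N$, for $\beta\in\Gamma$, are distinct.

\begin{claim}
Let $\Delta\sub\Gamma$, $n\ge N$, and $a\in\A_n^+$. If $a$ misses $\varphi_\beta^{-1}(i)$ for all $\beta\in\Delta$ and $i<n$, then $a$ meets $\bigcap_{\beta\in\Delta}C_\beta^{\varepsilon(\beta)}$.
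\end{claim}

\begin{proof}[Proof of claim]
We use induction on $|\Delta|$, the case $\Delta=\emp$ being trivial. Let $m$ be least such that $a$ meets $\varphi_\beta^{-1}(m)$ for some $\beta\in\Delta$. It exists because clocks have dense domains, and $m\ge n$. Pick a point $z$ in such an intersection, and let $\Delta_0=\{\beta\in\Delta:z\in\varphi_\beta^{-1}(m)\}$. Then $\Delta_0\ne\emp$, and
$$a'=\Big(a\cap\bigcap_{\beta\in\Delta_0}\varphi_\beta^{-1}(m)\Big)\setminus\bigcup_{\beta\in\Delta\setminus\Delta_0}\varphi_\beta^{-1}(m)$$
is a member of $\A_m$ containing $z$. The sequences $r_\beta\rest m$ are distinct, so by $(\ddagger)$ the set
$$a''=a'\cap\bigcap_{\beta\in\Delta_0}T_{r_\beta\rest m}^{\,\varepsilon(\beta)}$$
belongs to $\A_{m+1}^+$. For $\beta\in\Delta_0$ we have $a''\sub C_\beta^{\varepsilon(\beta)}$. For $\beta\in\Delta\setminus\Delta_0$ and $i\le m$, the set $a''$ misses $\varphi_\beta^{-1}(i)$. Now apply the inductive hypothesis to $\Delta\setminus\Delta_0$, $m+1$, and $a''$.
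\end{proof}

Let $W\in\F_\alpha$. Intersecting finitely many large sets, we find $x\in O_\alpha(W)$ such that $N\le\varphi_\alpha(x)\le\varphi_\beta(x)$ for all $\beta\in\Gamma$. Put $n=\varphi_\alpha(x)$, and choose $a\in\A_n$ with $x\in a\sub W$. Remove from $a$ the sets $\varphi_\beta^{-1}(i)$ with $\beta\in\Gamma$ and $i<n$. What remains belongs to $\A_n$ and still contains $x$. By the claim, it meets $\bigcap_{\beta\in\Gamma}C_\beta^{\varepsilon(\beta)}$. This proves (2) and completes Case 2.
\end{proof}

The splitting hypothesis is automatic when $\pi(X)=\omega$, so Theorem~\ref{thm:general} contains the result of Szyma\'nski quoted in the introduction for subspaces with no isolated points. Theorem~\ref{thm:split} supplies the hypothesis for orbit closures, whatever their $\pi$-weight.

\begin{theorem}\label{thm:main}
Let $D\sub\N^*$ be a countable set of pairwise isomorphic ultrafilters, and let $p$ be an accumulation point of $D$. Then $\N^*\setminus\{p\}$ is not normal. In particular, $\beta\N\setminus\{p\}$ is not normal, and $p$ is a butterfly point of $\N^*$.
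\end{theorem}

\begin{proof}
Fix $q\in D$. For each $d\in D$, choose a permutation of $\N$ taking $q$ to $d$, and let $G$ be the countable group that these permutations generate. Then $D\sub Gq$, so $p$ belongs to $X=\cl{Gq}\sub\N^*$.

If $Gq$ has an isolated point, then it is discrete, because $G$ acts transitively on it by homeomorphisms. In this case $p$ is an accumulation point of a countable discrete subset of $\N^*$, and $\N^*\setminus\{p\}$ is not normal by the theorem of B\l aszczyk and Szyma\'nski \cite{BS}.

Otherwise $X$ has no isolated points. Theorems \ref{thm:split} and \ref{thm:general} then show that $X\setminus\{p\}$ is not normal. This is a closed subspace of $\N^*\setminus\{p\}$, so $\N^*\setminus\{p\}$ is not normal either.

Finally, $\N^*\setminus\{p\}$ is closed in $\beta\N\setminus\{p\}$. If two disjoint closed subsets of $\N^*\setminus\{p\}$ cannot be separated, then their closures in the compact space $\N^*$ must meet, and they can meet only at $p$.
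\end{proof}

\begin{corollary}\label{cor:products}
Let $S$ be a countably infinite cancellative semigroup, and let $r,q\in S^*$. Then $S^*\setminus\{r\cdot q\}$ is not normal.
\end{corollary}

\begin{proof}
Choose $A\in q$ with infinite complement. For $x\in S$, the map $a\mapsto xa$ is injective, so $xA$ also has infinite complement. The restriction of this map to $A$ therefore extends to a permutation of $S$. Hence $x\cdot q$ is a free ultrafilter isomorphic to $q$.

Suppose that $x\cdot q=y\cdot q$, where $x,y\in S$. Take $f:S\to S$ with $f(xa)=ya$ for all $a\in S$. The continuous extension of $f$ fixes $x\cdot q$, so by \cite[Theorem 3.35]{HS} the function $f$ fixes some point of $xS$. Thus $xa=ya$ for some $a$, and $x=y$.

So $r\cdot q$ is the limit, along a free ultrafilter, of the one-to-one family $\langle x\cdot q:x\in S\rangle$. It is therefore an accumulation point of $S\cdot q$, and Theorem~\ref{thm:main} applies.
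\end{proof}

\begin{corollary}
If $p\in\N^*+\N^*$ or $p\in\N^*\cdot\N^*$, then $\N^*\setminus\{p\}$ is not normal. This holds in particular whenever $p$ is a free idempotent of $(\beta\N,+)$ or of $(\beta\N,\cdot)$.
\end{corollary}

\begin{proof}
Apply Corollary~\ref{cor:products} to $(\N,+)$ and to $(\N,\cdot)$.
\end{proof}

For either operation, a minimal ultrafilter is the product of itself with the identity of its maximal group, which is a free ultrafilter. So this corollary includes the two results about $\N^*$ in \cite{BH}. That paper also treats minimal ultrafilters on uncountable semigroups, and allows weaker cancellation hypotheses; we do not recover those cases. In $(\N,\max)$, an example considered there, every free ultrafilter is idempotent. Extending Corollary~\ref{cor:products} to all countable weakly cancellative semigroups would therefore amount to proving that every point of $\N^*$ is a non-normality point.

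Our argument also stops short of accumulation points of arbitrary countable subsets of $\N^*$. Theorem~\ref{thm:general} needs no group action, but our proof of its splitting hypothesis uses a single dense orbit in an essential way.

\end{document}
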